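\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks,linktocpage]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{defn}[equation]{Definition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\def\bC{\mathbb{C}}
\def\bF{\mathbb{F}}
\def\bQ{\mathbb{Q}}
\def\bZ{\mathbb{Z}}
\def\cD{\mathcal{D}}
\def\cG{\mathcal{G}}
\def\cO{\mathcal{O}}
\def\cV{\mathcal{V}}
\def\cZ{\mathcal{Z}}
\def\fa{\mathfrak{a}}
\def\fg{\mathfrak{g}}
\def\fn{\mathfrak{n}}
\def\ft{\mathfrak{t}}
\def\Fr{\mathsf{F}}
\def\qj{\mathbf{j}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Three-manifold groups and Langlands dual pairs]{On homomorphisms from three-manifold groups\\ to Langlands dual pairs of groups}
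\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $N(\Gamma,G)$ for the number of conjugacy classes of homomorphisms from a finite group $\Gamma$ to a connected compact Lie group $G$, and $\tilde G$ for the Langlands dual of $G$. Kojima and Tachikawa conjectured, and Jin and Wang proved, that $N(\Gamma,G)=N(\Gamma,\tilde G)$ for $\Gamma\subset SU(2)$. We prove this equality, together with its refined and graded versions, for every finite group which is the fundamental group of a closed three-manifold. It follows from an exact duality of weighted counts over finite fields, which holds for every Seifert manifold over the sphere, whether or not its fundamental group is finite.

We also determine all finite groups of cohomological period dividing four for which the equality holds for every $G$. They are the three-manifold groups and the groups $Q(8a,b,c)\times\bZ_d$ of Milnor with $a$ odd. For all the others it already fails for $G=SU(2)$.
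\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{The basic equality}
Let $G$ be a connected compact Lie group with maximal torus $T$, Weyl group $W$ and root datum $(X,\Phi,Y,\Phi^\vee)$. Here $X$ and $Y$ are the lattices of characters and cocharacters of $T$. The Langlands dual $\tilde G$ is the connected compact group with root datum $(Y,\Phi^\vee,X,\Phi)$.

\begin{defn}
For a finite group $\Gamma$, we denote by $N(\Gamma,G)$ the number of $G$-conjugacy classes of homomorphisms $\Gamma\to G$.
\end{defn}

Kojima and Tachikawa \cite{KT} conjectured that $N(\Gamma,G)=N(\Gamma,\tilde G)$ for finite $\Gamma\subset SU(2)$ and simple $G$. Jin and Wang \cite{JW} recently proved this for all connected $G$. The conjecture comes from gauge theory on $S^3/\Gamma$. One can therefore ask whether the equality holds for the other closed three-manifolds with finite fundamental group, and whether it characterizes their groups.

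All these groups have \emph{period dividing four}, meaning that $H^4(\Gamma;\bZ)$ is cyclic of order $|\Gamma|$. We answer both questions within this class. For pairwise coprime odd numbers $a,b,c$, let
\[
Q(8a,b,c)=(\bZ_a\times\bZ_b\times\bZ_c)\rtimes Q_8,
\]
where the quaternion group $Q_8$ acts on the three factors through its three nontrivial sign characters. If at least two of $a,b,c$ exceed $1$, this is not the fundamental group of a closed three-manifold.

\begin{thm}\label{thm:main}
For a finite group $\Gamma$ of period dividing four, the following are equivalent.
\begin{enumerate}
\item $N(\Gamma,G)=N(\Gamma,\tilde G)$ for every connected compact Lie group $G$.
\item $N(\Gamma,SU(2))=N(\Gamma,SO(3))$.
\item $\Gamma$ is the fundamental group of a closed three-manifold, or $\Gamma\simeq Q(8a,b,c)\times\bZ_d$ with $a,b,c,d$ odd and pairwise coprime.
\end{enumerate}
\end{thm}

The condition on the period is itself a case of the duality. An action of $\Gamma$ on the based root datum gives actions on $G$ and $\tilde G$ preserving pinnings. For such an action we put $N(\Gamma,G)=\#H^1(\Gamma;G)$, the number of $G$-conjugacy classes of sections of $G\rtimes\Gamma\to\Gamma$. The action is trivial unless we say otherwise.

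\begin{prop}\label{prop:tori}
A finite group $\Gamma$ satisfies $N(\Gamma,T)=N(\Gamma,\tilde T)$ for all tori $T$ with $\Gamma$-action if and only if it has period dividing four.
\end{prop}

Thus, among \emph{all} finite groups, those in Theorem~\ref{thm:main}(3) are exactly the ones for which the duality holds both for trivial actions on arbitrary $G$ and for arbitrary actions on tori.

\begin{rem}
The cyclic case is due to Djokovi\'c \cite{Djo}. The paper \cite{KT} treats $(SU(n),PU(n))$ and $(Sp(n),SO(2n+1))$ for all $\Gamma\subset SU(2)$, and $(PSp(n),Spin(2n+1))$ for the exceptional ones. The closest earlier work is \cite{JW}, which covers all $\Gamma\subset SU(2)$ by treating the cyclic, binary dihedral and exceptional groups in turn. Our proofs do not rely on its results.
\end{rem}

\subsection{A more refined equality}
Let $M$ be a closed oriented three-manifold with finite fundamental group $\Gamma$. Let $Z\subset G$ be a finite central subgroup and put $H=G/Z$. The kernel of $\tilde H\to\tilde G$ is the Pontryagin dual $Z^\wedge$.

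Fix a cocycle in each class $w\in H^2(\Gamma;Z)$. A \emph{$w$-twisted homomorphism} is a map $f:\Gamma\to G$ with $f(\gamma)f(\gamma')=w(\gamma,\gamma')f(\gamma\gamma')$. We write $G^f$ for its centralizer and $\fg^f$ for the Lie algebra of $G^f$.

\begin{defn}
We define the graded vector space
\[
\cV_Z(\Gamma,G)=\bigoplus_{w\in H^2(\Gamma;Z)}\ \bigoplus_{[f]}\ \bC[\fg^f]^{G^f},
\]
where $[f]$ runs over the conjugacy classes of $w$-twisted homomorphisms and linear functions have degree one. The group $F(\Gamma;Z)=H^1(\Gamma;Z)\times H^2(\Gamma;Z)^\wedge$ acts on it. An element $z\in H^1(\Gamma;Z)$ acts through $f\mapsto zf$, and $\hat w\in H^2(\Gamma;Z)^\wedge$ multiplies the $w$-th summand by $\hat w(w)$. For trivial $Z$ we write $\cV(\Gamma,G)$.
\end{defn}

The degree zero part is the representation introduced in \cite{KT}, and the grading is that of \cite{JW}. Poincar\'e duality on $M$ gives isomorphisms $\iota:H^1(\Gamma;Z)\to H^2(\Gamma;Z^\wedge)^\wedge$ and $\iota:H^1(\Gamma;Z^\wedge)\to H^2(\Gamma;Z)^\wedge$. They define the \emph{swap} $F(\Gamma;Z)\to F(\Gamma;Z^\wedge)$, $(z,\iota z')\mapsto(z',\iota z)$.

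\begin{thm}\label{thm:refined}
For every such $M$, $G$ and $Z$, the graded representations $\cV_Z(\Gamma,G)$ and $\cV_{Z^\wedge}(\Gamma,\tilde H)$ are equivalent under the swap. In particular, $N(\Gamma,G)=N(\Gamma,\tilde G)$.
\end{thm}

For $\Gamma\subset SU(2)$, the degree zero part is the refined conjecture of \cite{KT}, and the graded statement is proved in \cite{JW}. The new groups are the products of binary dihedral and polyhedral groups with cyclic groups of coprime order, and the families $D_{2^k(2n+1)}\times\bZ_d$ and $P'_{8\cdot3^k}\times\bZ_d$ of \cite{Mil}.

\subsection{An equality for infinite groups}
Let $M$ be a closed oriented Seifert manifold over $S^2$, with $n\ge1$ marked fibers including all the exceptional ones. There are coprime pairs $(a_i,b_i)$ with $a_i\ge1$ such that
\begin{equation}\label{eq:pres}
\pi_1M=\langle h,g_1,\dots,g_n\mid g_i^{a_i}=h,\ \ g_1^{b_1}\cdots g_n^{b_n}=1\rangle .
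\end{equation}
Here $h$ is a general fiber and $g_i$ is the $i$-th marked fiber. This group is usually infinite.

Let $G(q)$ be the group of $\bF_q$-points of the split reductive group with the root datum of $G$. Let $r$ be its rank and $\St$ its Steinberg character.

\begin{defn}
We put
\[
\cZ_q(M,G)=\frac{q^r}{|G(q)|}\sum_f \St(f(h))^{2-n}\prod_{i=1}^n\St(f(g_i)),
\]
where $f$ runs over the homomorphisms $\pi_1M\to G(q)$ for which all $f(g_i)$ are semisimple.
\end{defn}

\begin{thm}\label{thm:seifert}
We have $\cZ_q(M,G)=\cZ_q(M,\tilde G)$ for every such $M$, every $G$ and every prime power $q$.
\end{thm}

When $\pi_1M$ is finite, we will see that $\cZ_q(M,G)$ is the Hilbert series of $\cV(\pi_1M,G)$ at $1/q$ for infinitely many primes $q$. Along these primes it tends to $N(\pi_1M,G)$.

\begin{rem}
The idea of counting homomorphisms from a polyhedral group by character sums over $G(q)$ appears in the work of Lusztig on $A_5$ \cite{LusA5}. Such sums were applied to character varieties in \cite{HRV}, and to Seifert manifolds for $SL_2(\bF_q)$ in \cite{NPQ}. The Steinberg weights are what make our count exactly symmetric under the duality.
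\end{rem}

\subsection{Physics background}
This subsection is only motivation. In \cite{KT}, the degree zero part of $\cV(\Gamma,G)$ is the space of ground states of $\mathcal N{=}4$ super Yang--Mills theory on $S^3/\Gamma$, and the conjecture expresses S-duality. S-duality should also constrain the theory on other three-manifolds. One formulation is the conjecture on skein modules in \cite{Jor}. Theorem~\ref{thm:seifert} is a statement in the same spirit, for a weighted partition function of the finite gauge group $G(q)$. We make no claim about skein modules.

\subsection{Organization of the paper}
The proofs are arranged as follows.
\begin{itemize}
\item In Sec.~\ref{sec:seifert} we prove Theorem~\ref{thm:seifert}, with additional central insertions.
\item In Sec.~\ref{sec:spherical} we deduce Theorem~\ref{thm:refined}.
\item In Sec.~\ref{sec:dihedral} we prove Proposition~\ref{prop:tori}. We then prove the duality for a binary dihedral group times a cyclic group of coprime order, with an arbitrary action on the based root datum.
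\item In Sec.~\ref{sec:Q} we use this to treat $Q(8a,b,c)\times\bZ_d$.
\item In Sec.~\ref{sec:fail} we show that the duality fails for the remaining groups, which completes the proof of Theorem~\ref{thm:main}.
\end{itemize}
Let us also say what the arguments do and do not give.
\begin{itemize}
\item Sec.~\ref{sec:seifert} and Sec.~\ref{sec:spherical} are uniform in $M$ and $G$. They compare characters, so they do not single out a particular isomorphism in Theorem~\ref{thm:refined}.
\item We expect the groups in Theorem~\ref{thm:main}(3) to satisfy the duality for every action on a based root datum. Our results show that no other finite group does. For nontrivial actions, we prove it only in the cases of Sec.~\ref{sec:dihedral}.
\item We do not treat Seifert manifolds over other surfaces.
\end{itemize}

\section{The case of Seifert manifolds, arbitrary $(G,\tilde G)$}\label{sec:seifert}

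In this section all groups are algebraic groups over $\bF_q$, of characteristic $p$, and $G$ is split.

\subsection{Properties of characters of finite reductive groups}
Let $K$ be a connected reductive group with dual $\tilde K$, and let $\epsilon_K$ be $-1$ raised to its $\bF_q$-rank. The letter $S$ denotes a maximal torus defined over $\bF_q$, and $R_S^K\theta$ is the Deligne--Lusztig character. We use the following results; see \cite{DM} for an exposition.

\begin{enumerate}
\item[(R1)] For semisimple $x\in K(q)$ with connected centralizer $C$, we have $\St_K(x)=\epsilon_K\epsilon_C|C(q)|_p$.
\item[(R2)] For semisimple $x$ and an irreducible character $\chi$, we have \cite[7.5, 7.6]{DL}
\[
\St_K(x)\chi(x)=\sum_{S\ni x}\ \sum_{\theta\in S(q)^\wedge}\epsilon_K\epsilon_S\langle\chi,R_S^K\theta\rangle\,\theta(x).
\]
\item[(R3)] The classes of tori $S_w$ are indexed by elements of the Weyl group $W_K$. For a conjugation invariant function $\varphi$, we have
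\[
\frac1{|K(q)|}\sum_S|S(q)|\,\varphi(S)=\frac1{|W_K|}\sum_w\varphi(S_w).
\]
The $K(q)$-classes of pairs $(S,\theta)$ correspond to the $\tilde K(q)$-classes of pairs $(\tilde S,s)$ with $s\in\tilde S(q)$, and corresponding pairs have stabilizers of the same order.
\item[(R4)] The irreducible characters of $K(q)$ are partitioned into series $\mathcal E(s)$, indexed by the semisimple classes of $\tilde K(q)$. The constituents of $R_S^K\theta$ lie in the series given by (R3). Let $C^+$ be the centralizer of $s$ in $\tilde K$, and $C$ its identity component, whose index is prime to $p$. Lusztig's Jordan decomposition \cite{Lus84,Lus88}, \cite[13.23, 13.24]{DM} is a bijection $\chi\mapsto\psi$ from $\mathcal E(s)$ to the irreducible characters of $C^+(q)$ lying over unipotent characters of $C(q)$. It satisfies
\[
\langle\chi,R_S^K\theta\rangle=\epsilon_K\epsilon_C\langle\psi|_{C(q)},R_{\tilde S}^C1\rangle,\qquad
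\chi(1)=\psi(1)\frac{|K(q)|_{p'}}{|C^+(q)|_{p'}},
\]
whenever $(S,\theta)$ corresponds to $(\tilde S,s)$.
\end{enumerate}
For $s=1$, (R4) matches the unipotent characters of $K(q)$ and $\tilde K(q)$, preserving their degrees and their multiplicities in the $R_S1$.

From (R3) we get $\sum_S|S(q)|=|K(q)|$. Applying this to connected centralizers gives, for a class function $\varphi$,
\begin{equation}\label{eq:weyl}
\frac1{|K(q)|}\sum_{x\ \mathrm{semisimple}}|C_K(x)^\circ(q)|\,\varphi(x)=\frac1{|W_K|}\sum_w\sum_{x\in S_w(q)}\varphi(x).
\end{equation}
We also need the formula of Frobenius. For class functions $f_i$ on any finite group $E$, it reads
\begin{equation}\label{eq:frob}
\frac1{|E|}\sum_{x_1\cdots x_n=1}\prod_i f_i(x_i)=\sum_\chi\Big(\frac{|E|}{\chi(1)}\Big)^{n-2}\prod_i\frac1{|E|}\sum_{x\in E}f_i(x)\chi(x).
\end{equation}

\subsection{Tori and central insertions}
Put $e(x)=\exp(2\pi ix)$. Fix an identification of $\bar\bF_q^\times$ with the prime-to-$p$ part of $\bQ/\bZ$, and through $e$ with a group of complex roots of unity. Points of $T$ and $\tilde T$ are then represented by rational vectors modulo $Y$ and $X$. The rational points of the torus of type $w$ and of its dual are
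\[
T_w=\ker(qw-1)\subset T,\qquad \tilde T_w=\ker(qw^{-1}-1)\subset\tilde T .
\]
They are in perfect duality under
\[
(t,s)_w=e\big(\langle(qw-1)t,s\rangle\big)=e\big(\langle t,(qw^{-1}-1)s\rangle\big).
\]
This pairing is unchanged when we exchange $G$ with $\tilde G$ and $w$ with $w^{-1}$.

Choose $m_1,\dots,m_n\in Y^W$ and $\tilde m_1,\dots,\tilde m_n\in X^W$. They give central elements $z_i=m_i/(q-1)$ of $G(q)$ and $\tilde z_i=\tilde m_i/(q-1)$ of $\tilde G(q)$. Each $\tilde m_i$ is also a character of $G$, and its restriction to $T_w$ is $(-,\tilde z_i)_w$. Put
\begin{equation}\label{eq:Zm}
\cZ_q(G;m,\tilde m)=\frac{q^r}{|G(q)|}\sum\St(h)^{2-n}\prod_i\St(g_i)\,\tilde m_i(g_i)^{b_i},
\end{equation}
where the sum is over semisimple $h,g_1,\dots,g_n\in G(q)$ with
\begin{equation}\label{eq:twrel}
g_i^{a_i}=hz_i,\qquad g_1^{b_1}\cdots g_n^{b_n}=1 .
\end{equation}
Theorem~\ref{thm:seifert} is the case $m=\tilde m=0$ of the following.

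\begin{thm}\label{thm:insert}
We have $\cZ_q(G;m,\tilde m)=\cZ_q(\tilde G;\tilde m,m)$.
\end{thm}

The contribution of each marked fiber will be a sum of the following kind.

\begin{lem}\label{lem:gauss}
Let $A$ be a finite Abelian group, let $h\in A$ and $s\in A^\wedge$, and let $a,b$ be coprime. Then
\[
\sum_{t\in A,\ t^a=h}(t,s)^b=\sum_{u\in A^\wedge,\ u^a=s}(h,u)^b .
\]
\end{lem}
\begin{proof}
The left side is a sum over the empty set or over a coset of the $a$-torsion subgroup $A[a]$. Since $b$ is prime to $a$, it vanishes unless $h=t^a$ for some $t$ and $s$ is trivial on $A[a]$. The latter condition means that $s=u^a$ for some $u$. In that case the sum is $|A[a]|\,(t,u)^{ab}$. This description is symmetric in $A$ and $A^\wedge$.
\end{proof}

\subsection{The proof of the equality}
For $h\in T_w$ and $s\in\tilde T_w$, put
\[
\Phi_{h,s}=\{\alpha\in\Phi\mid\alpha(h)=1,\ \alpha^\vee(s)=1\},
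\]
and let $W_{h,s}$ be the group generated by the corresponding reflections. It fixes $h$ and $s$, so $(h,s)\in T_v\times\tilde T_v$ for all $v\in W_{h,s}w$. For these $v$ put
\[
\cG_i(v;h,s)=\sum_{t\in T_v,\ t^{a_i}=hz_i}(t,s\tilde z_i)_v^{\,b_i}.
\]
Let $C$ be the connected reductive group with root datum $(Y,\Phi_{h,s}^\vee,X,\Phi_{h,s})$ whose Frobenius acts on the cocharacter lattice $X$ by $qw^{-1}$. Its tori are the $\tilde T_v$ with $v\in W_{h,s}w$, and we denote their signs by $\epsilon_v$. Define
\begin{equation}\label{eq:U}
U(w;h,s)=\sum_\psi\Big(\frac{|C(q)|_{p'}}{\psi(1)}\Big)^{n-2}\prod_{i=1}^n\frac1{|W_{h,s}|}\sum_{v\in W_{h,s}w}\frac{\epsilon_C\epsilon_v}{|T_v|}\langle\psi,R_v^C1\rangle\,\cG_i(v;h,s),
\end{equation}
where $\psi$ runs over the unipotent characters of $C(q)$.

\begin{prop}\label{prop:formula}
We have
\[
\cZ_q(G;m,\tilde m)=\frac{q^r}{|W|}\sum_{w\in W}\ \sum_{h\in T_w}\ \sum_{s\in\tilde T_w}U(w;h,s).
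\]
\end{prop}
\begin{proof}
Fix a semisimple $h\in G(q)$ and put $K=C_G(h)^\circ$. A semisimple solution $g_i$ of $g_i^{a_i}=hz_i$ lies in a maximal torus, which then contains $h$. Hence $g_i\in K$, and $g_i$ has the same connected centralizer in $G$ and in $K$. By (R1),
\[
\St_G(h)^{2-n}\prod_i\St_G(g_i)=|K(q)|_p^{2-n}\prod_i\St_K(g_i).
\]
Apply \eqref{eq:frob} to $K(q)$, where $f_i(x)$ is the sum of $\St_K(g)\tilde m_i(g)^{b_i}$ over the semisimple $g$ with $g^{a_i}=hz_i$ and $g^{b_i}=x$.

Since $a_i$ and $b_i$ are coprime, such a $g$ is a power of $g^{b_i}$ times a central element of $K$. So $g$ and $g^{b_i}$ have the same centralizer and lie in the same maximal tori. By (R2), the $i$-th factor in \eqref{eq:frob} is
\[
\frac1{|K(q)|}\sum_{(S,\theta)}\epsilon_K\epsilon_S\langle\chi,R_S^K\theta\rangle\,\cG_i(S,\theta),\qquad
\cG_i(S,\theta)=\sum_{t\in S(q),\ t^{a_i}=hz_i}\big(\theta(t)\tilde m_i(t)\big)^{b_i}.
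\]
The function $\cG_i$ depends only on the class of $(S,\theta)$, so we may regard it as a function of the class of $(\tilde S,s)$.

Suppose that $\chi\in\mathcal E(s)$ corresponds to $\psi$. By (R3) and (R4), the factor above equals
\[
\frac1{|C^+(q)|}\sum_{y\in C(q)}u_i(y)\psi(y),\qquad
u_i=\frac1{|C(q)|}\sum_{\tilde S\subset C}\epsilon_C\epsilon_{\tilde S}\,\cG_i(\tilde S,s)\,R_{\tilde S}^C1 .
\]
The function $u_i$, extended by zero, is a class function on $C^+(q)$. It is orthogonal to the characters which do not lie over unipotent ones. Moreover
\[
\frac{|K(q)|}{\chi(1)}=\frac{|K(q)|_p}{|C(q)|_p}\cdot\frac{|C^+(q)|}{\psi(1)}.
\]
Reading \eqref{eq:frob} backwards for $C^+(q)$, we find that the contribution of the series $\mathcal E(s)$ is
\[
\Big(\frac{|K(q)|_p}{|C(q)|_p}\Big)^{n-2}\frac1{|C^+(q)|}\sum_{\substack{y_1\cdots y_n=1\\ y_i\in C(q)}}\prod_iu_i(y_i).
\]
Now apply \eqref{eq:frob} to the group $C(q)$, and use (R3) for $C$. The contribution becomes
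\[
|K(q)|_p^{\,n-2}\,\frac{|C(q)|}{|C^+(q)|}\,U(h,s),
\]
where $U(h,s)$ is the expression \eqref{eq:U} for this group $C$. The powers of $|K(q)|_p$ cancel, and we obtain
\[
\cZ_q(G;m,\tilde m)=\frac{q^r}{|G(q)|}\sum_h|K(q)|\cdot\frac1{|\tilde K(q)|}\sum_{s}|C(q)|\,U(h,s),
\]
with $h$ and $s$ running over the semisimple elements of $G(q)$ and $\tilde K(q)$.

Finally apply \eqref{eq:weyl} to $G$ and to $\tilde K$. For $h\in T_w$, the tori of $K$ are indexed by the coset $W_Kw$. So the last expression equals
\[
\frac{q^r}{|W|}\sum_w\sum_{h\in T_w}\frac1{|W_K|}\sum_{w'\in W_Kw}\ \sum_{s\in\tilde T_{w'}}U(w';h,s).
\]
Each pair $(w',h)$ with $h\in T_{w'}$ occurs for exactly $|W_K|$ values of $w$, which proves the formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:insert}]
Compare the term $(w;h,s)$ for $G$ with the term $(w^{-1};s,h)$ for $\tilde G$. The two groups $C$ are dual to each other. They therefore have the same order and the same $\bF_q$-rank, and so do their corresponding tori. By (R4) with $s=1$, their unipotent characters have the same degrees and multiplicities. The sums $\cG_i$ agree by Lemma~\ref{lem:gauss}, applied to $hz_i\in T_v$ and $s\tilde z_i\in\tilde T_v$. Hence the two terms are equal.
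\end{proof}

\section{The case of finite three-manifold groups, arbitrary $(G,\tilde G)$}\label{sec:spherical}

\subsection{Properties of $\Gamma$}
Let $M$ be a closed three-manifold with finite fundamental group $\Gamma$. By Perelman's theorem \cite{MT}, $M=S^3/\Gamma$ with $\Gamma\subset SO(4)$. After conjugation in $O(4)$ we may assume that $\Gamma\subset U(2)$, see \cite[Sec.~4]{Sco}. The Hopf fibration then makes $M$ a Seifert manifold over $\bC P^1/\Gamma\simeq S^2$, so $\Gamma$ has a presentation \eqref{eq:pres}. By marking one more fiber we arrange that $(a_n,b_n)=(1,1)$.

The kernel of the action on $\bC P^1$ is $\langle h\rangle$, and the stabilizers of the points over the marked points are the conjugates of the $\langle g_i\rangle$. Computing the equivariant Euler characteristic of $\bC P^1$ gives
\[
(2-n)\Ind_{\langle h\rangle}^\Gamma1+\sum_i\Ind_{\langle g_i\rangle}^\Gamma1=2\cdot1 .
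\]
For any $f:\Gamma\to G$ it follows that
\begin{equation}\label{eq:euler}
(2-n)\,\fg^{f(h)}+\sum_i\fg^{f(g_i)}=2\,\fg^f
\end{equation}
as virtual representations of any group which commutes with the action of $\Gamma$ on $\fg$.

\subsection{The proof of the basic equality}
We prove a statement about traces, which will also give the refinement. Let $v_0,\dots,v_n\in Y^W\otimes\bQ$ satisfy
\begin{equation}\label{eq:lift}
\sum_{i=1}^nb_iv_i=0,\qquad m_i:=v_0-a_iv_i\in Y^W\quad(1\le i\le n).
\end{equation}
The classes of $v_0$ and $v_i$ modulo $Y$ are the values at $h$ and $g_i$ of a homomorphism $\zeta$ from $\Gamma$ to the connected center of $G$. Every such homomorphism arises in this way, because $b_n=1$. Choose similar data $\tilde v_i$, $\tilde m_i$ for $\tilde G$, and put
\[
\lambda(f)=\prod_i\tilde m_i(f(g_i))^{b_i}.
\]
On $\cV(\Gamma,G)$, let $\zeta$ act through $f\mapsto\zeta f$, and let $\lambda$ multiply the summand of $f$ by $\lambda(f)$. Let
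\[
P(G;v,\tilde v;t)=\sum_{k\ge0}t^k\tr\big(\lambda\zeta\mid\cV^k(\Gamma,G)\big).
\]
This is a finite sum of Molien series, hence a rational function of $t$.

\begin{prop}\label{prop:trace}
We have $P(G;v,\tilde v;t)=P(\tilde G;\tilde v,v;t)$.
\end{prop}
\begin{proof}
We first choose primes. The variety $\Hom(\Gamma,G_\bC)$ is a disjoint union of finitely many orbits, since $H^1(\Gamma;\fg)=0$. By the Cartan decomposition, these correspond to the conjugacy classes for the compact group, and their stabilizers are the complexified centralizers. Choose a number field over which the following finitely many objects are defined:
\begin{itemize}
\item the values of $\zeta$, and a representative $f$ of each orbit;
\item a point of each component of $D_f=\{u\mid ufu^{-1}=\zeta f\}$;
\item split maximal tori and Borel subgroups of the connected centralizers of $f(\Gamma)$, $f(h)$ and $f(g_i)$.
\end{itemize}
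Do the same for $\tilde G$. For all but finitely many primes $q$ which split completely in this field, these objects have good reduction and describe the orbits over $\bar\bF_q$ in the same way. Fix such a $q$, prime to $|\Gamma|$ and to the denominators of the $v_i$ and $\tilde v_i$. Use reduction modulo a prime over $q$ to identify $\bar\bF_q^\times$ with complex roots of unity. Let $\Fr$ be the Frobenius map.

Let $c_i=v_i/(q-1)$, a central element of $G(\bar\bF_q)$. Multiplying $h$ by $c_0$ and $g_i$ by $c_i$ turns the solutions of \eqref{eq:twrel} in $G(q)$ into the homomorphisms $f':\Gamma\to G(\bar\bF_q)$ with $\Fr f'=\zeta f'$. This is a bijection, and semisimplicity is automatic. By \eqref{eq:lift},
\[
\prod_i\tilde m_i(g_i)^{b_i}=\lambda(f')\,e\Big(\frac{\kappa}{q-1}\Big),\qquad
\kappa=-\sum_ib_i\langle v_i,\tilde m_i\rangle=\sum_ia_ib_i\langle v_i,\tilde v_i\rangle .
\]
The number $\kappa$ is symmetric in $v$ and $\tilde v$.

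Write $f'=gfg^{-1}$ with $f$ one of our representatives, and let $C$ be the centralizer of $f$. The condition $\Fr f'=\zeta f'$ says that $u=g^{-1}\Fr(g)$ lies in $D_f$. Conjugation by $g$ turns the Frobenius on the centralizers attached to $f'$ into $\mathrm{Ad}(u)\circ\Fr$ on those attached to $f$.

We claim that the weight $q^r\St(h)^{2-n}\prod_i\St(g_i)$ of $f'$ is $q^{\dim C}$. The power of $q$ follows from (R1) and \eqref{eq:euler}. For the sign, let $K$ be a split connected reductive group of rank $r$ normalized by $u$. Its sign for the Frobenius $\mathrm{Ad}(u)\circ\Fr$ is $(-1)^r\det(u\mid\operatorname{Lie}K)$. Indeed, after multiplying $u$ by an element of $K$, we may assume that it preserves a split maximal torus and a Borel subgroup. The determinants on the positive and negative root spaces then cancel, and what remains is the determinant on the cocharacter lattice. The same argument gives $\det(u\mid\fg^f)=\pm1$. By \eqref{eq:euler}, the sign of the weight is $\det(u\mid\fg^f)^2=1$, as claimed.

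By Lang's theorem, the contribution of the orbit of $f$ to \eqref{eq:Zm} is therefore
\[
e\Big(\frac\kappa{q-1}\Big)\frac{\lambda(f)}{|\pi_0C|}\sum_{u\in\pi_0D_f}\frac{q^{\dim C}}{|(C^\circ)^{\mathrm{Ad}(u)\Fr}|}.
\]
Steinberg's order formula \cite[Sec.~11]{Ste} says that the last fraction is $\sum_kq^{-k}\tr(u\mid\bC[\fg^f]_k^{C^\circ})$. Its average over $u$ is the graded trace of $\zeta$ on the summand $\bC[\fg^f]^C$. If $\zeta$ does not fix the class of $f$, then $D_f$ is empty and both sides contribute zero. Hence
\[
\cZ_q(G;m,\tilde m)=e\Big(\frac\kappa{q-1}\Big)P(G;v,\tilde v;1/q).
\]
The same holds for $\tilde G$. By Theorem~\ref{thm:insert}, the two rational functions agree at infinitely many points, so they are equal.
\end{proof}

Taking $v=\tilde v=0$ and $t=0$ gives $N(\Gamma,G)=N(\Gamma,\tilde G)$.

\subsection{The proof of the refined equality}
We enlarge $G$ so that $Z$ lies in a central torus. This generalizes the passage from $SU(n)$ to $U(n)$ in \cite[Sec.~3]{KT}. The next lemma allows us to ignore sign conventions.

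\begin{lem}\label{lem:signs}
The graded trace of $(z,\hat w)$ on $\cV_Z(\Gamma,G)$ is unchanged if either $z$ or $\hat w$ is inverted.
\end{lem}
\begin{proof}
On the summand of a given $w$ and a given degree, $z$ acts by a real operator of finite order. So $z$ and $z^{-1}$ have the same trace there. The Chevalley involution of $G$ inverts $Z$, and shows that $(z,\hat w)$ and $(z^{-1},\hat w^{-1})$ have the same trace.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:refined}]
Embed $Z$ in a torus $S$. Put $S'=S/Z$ and $G'=(G\times S)/Z$, where the two copies of $Z$ are identified. Comparing lattices shows that the dual of $G'$ is $(\tilde H\times\tilde S')/Z^\wedge$, where $Z^\wedge=\ker(\tilde S'\to\tilde S)$. Thus the dual is obtained from $(\tilde H,Z^\wedge,\tilde S')$ by the same construction, up to inverting the embedding of $Z^\wedge$.

A homomorphism $f':\Gamma\to G'$ projects to some $\nu:\Gamma\to S'$. Dividing $f'$ by a set-theoretic lift of $\nu$ to $S$ gives a twisted homomorphism $f$ to $G$. Its class is $w=\pm\partial\nu$, where $\partial:\Hom(\Gamma,S')\to H^2(\Gamma;Z)$ is the connecting map. For fixed $\nu$ this is a bijection on conjugacy classes, and the centralizer of $f'$ is $G^f\cdot S$. The map $\partial$ is onto, since $H^2(\Gamma;U(1))=0$. Hence
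\begin{equation}\label{eq:copies}
\cV(\Gamma,G')\simeq\big(\cV_Z(\Gamma,G)\otimes\bC[\operatorname{Lie}S]\big)^{\oplus k},\qquad
k=\frac{|H_1(\Gamma)|^{\dim S}}{|H^2(\Gamma;Z)|}.
\end{equation}
The numbers $k$ and $\dim S$ are the same on the dual side.

Let $z\in\Hom(\Gamma,Z)$ and $z'\in\Hom(\Gamma,Z^\wedge)$. Regard them as homomorphisms to $S$ and $\tilde S'$, and choose data $v$ and $\tilde v$ for them as in \eqref{eq:lift}. Then $\zeta$ acts on \eqref{eq:copies} as $z$. The $\tilde v_i$ are characters of $S$, and for $i\ge1$ the restriction of $\tilde v_i$ to $Z$ is $z'(g_i)$.

It remains to identify $\lambda$. Choose lifts $s_0,s_i\in S$ of $\nu(h),\nu(g_i)$ with $\prod_is_i^{b_i}=1$, and put $y_i=s_i^{a_i}s_0^{-1}\in Z$. Using $\tilde m_i=\tilde v_0-a_i\tilde v_i$ and $\sum_ib_i\tilde v_i=0$, we find
\[
\lambda(f')=\prod_i\tilde v_i(s_i^{a_i})^{-b_i}=\prod_i\big(z'(g_i),y_i^{b_i}\big)^{-1}.
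\]
The complement of the marked fibers in $M$ has fundamental group generated by a central element $h$ and elements $x_i$ with $x_1\cdots x_n=1$. Here $x_i$ maps to $g_i^{b_i}$ in $\Gamma$, and the consistently oriented meridians are $x_i^{a_i}h^{-b_i}$. The assignment $h\mapsto s_0$, $x_i\mapsto s_i^{b_i}$ lifts $\nu$ on this complement, and sends the $i$-th meridian to $y_i^{b_i}$. So $\partial\nu$ is Poincar\'e dual, up to an overall sign, to the cycle $\sum_ig_i\otimes y_i^{b_i}$. Thus $\lambda$ acts on \eqref{eq:copies} as $(\iota z')^{\pm1}$.

By Lemma~\ref{lem:signs}, $P(G';v,\tilde v;t)$ is therefore $k(1-t)^{-\dim S}$ times the graded trace of $(z,\iota z')$ on $\cV_Z(\Gamma,G)$. In the same way, the series for the dual of $G'$ is the same multiple of the graded trace of $(z',\iota z)$ on $\cV_{Z^\wedge}(\Gamma,\tilde H)$. By Proposition~\ref{prop:trace}, the two representations have the same character in each degree.
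\end{proof}

\section{The case $\Gamma=\hat\cD_n\times\bZ_d$, arbitrary action on $G$}\label{sec:dihedral}

\subsection{The case of tori}
We begin with tori, for an arbitrary finite group $\Gamma$.

\begin{proof}[Proof of Proposition~\ref{prop:tori}]
We have $H^1(\Gamma;T)=H^2(\Gamma;Y)$ and $H^1(\Gamma;\tilde T)=H^2(\Gamma;X)$. By duality in Tate cohomology, the latter is dual to $\hat H^{-2}(\Gamma;Y)$; see \cite[Ch.~VI]{Bro}. If $\Gamma$ has period dividing four, the cup product therefore gives a perfect pairing
\begin{equation}\label{eq:cup}
H^1(\Gamma;T)\times H^1(\Gamma;\tilde T)\to H^4(\Gamma;\bZ)\simeq\bZ_{|\Gamma|}.
\end{equation}

Conversely, suppose that $|\hat H^2(\Gamma;Y)|=|\hat H^{-2}(\Gamma;Y)|$ for all $\Gamma$-lattices $Y$. By Shapiro's lemma and dimension shifting, $|H^4(\Gamma';\bZ)|=|\hat H^0(\Gamma';\bZ)|=|\Gamma'|$ for every subgroup $\Gamma'$. This excludes subgroups $\bZ_\ell\times\bZ_\ell$ with $\ell$ prime, for which $H^4$ has order $\ell^3$. So the Sylow subgroups are cyclic or generalized quaternion, and their $H^4$ is cyclic. By the transfer, $H^4(\Gamma;\bZ)$ is cyclic, and it has order $|\Gamma|$.
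\end{proof}

For the rest of this section, $\hat\cD_n$ is the binary dihedral group of order $4n$ with $n\ge2$, and $\Gamma=\hat\cD_n\times\bZ_d$ with $d$ prime to $2n$.

\begin{thm}\label{thm:dihedral}
We have $N(\Gamma,G)=N(\Gamma,\tilde G)$ for every action of $\Gamma$ on the based root datum of $G$.
\end{thm}

The normal form below extends the adapted tori of \cite[Sec.~3]{JW}, where the action is trivial and $d=1$. To compare the two sides we multiply by a Weyl denominator, in place of the contraction of alcoves used there.

\subsection{Properties of automorphisms and sections}
Regard $SU(2)$ as the unit quaternions, and let $\jmath:\Gamma\to\hat\cD_n\subset SU(2)$ be the projection. Choose $x\in\hat\cD_n$ with $\jmath(x)=\qj$, and a generator $y$ of the subgroup $\bZ_{2n}\times\bZ_d$ of index two with $\jmath(y)=\xi:=e^{\pi i/n}$. Let $\delta$ and $\sigma$ be the automorphisms by which $x$ and $y$ act.

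We denote the root vectors of the pinning by $X_{\pm\alpha}$. For a set $I$ of simple roots, we write $\Phi_I$, $W_I$, $w_I$ and $L_I$ for its root system, Weyl group, longest element and Levi subgroup. We write $2\rho_I$ and $2\rho_I^\vee$ for the sums of its positive roots and coroots, and $\fn_I$, $\fn_I^-$ for the sums of its positive and negative root spaces. The following facts are standard \cite[Secs.~1, 7, 8]{Ste}, \cite[Sec.~9.3]{Spr}.

\begin{enumerate}
\item[(A1)] Let $\theta$ be an automorphism of finite order of a connected compact group $K$. The centralizer in $K$ of a maximal torus of $K^\theta$ is a maximal torus of $K$. If $\theta$ preserves a maximal torus and a chamber, then the identity component of its fixed points in that torus is a maximal torus of $K^\theta$.
\item[(A2)] The group $W^\sigma$ acts faithfully on $\ft^\sigma$ as a reflection group, with the dominant cone as fundamental domain. Its simple reflections are the $w_I$, for $I$ a $\sigma$-orbit of simple roots. Each such $\Phi_I$ is a sum of copies of $A_1$ or of copies of $A_2$. Every root is $W^\sigma$-conjugate to a positive root of some such $\Phi_I$.
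\item[(A3)] The Tits lifts $n(w)\in N_G(T)$ are equivariant for pinned automorphisms. They satisfy $n(w)X_\alpha=X_{w\alpha}$ when $\alpha$ and $w\alpha$ are both simple.
\end{enumerate}

Suppose that a section $f$ has $f(y)\in Ty$, and that $f(x)$ normalizes $T$, with image $wx$ in $W\rtimes\Gamma$. We then say that $f$ \emph{lies over} $w$. The relations of $\Gamma$ force $w\in W^\sigma$ and $w\delta(w)=1$. Call such an element $w$ \emph{admissible}. The group $W^\sigma$ acts on the admissible elements by $w\mapsto vw\delta(v)^{-1}$. For admissible $w$, the map $\tau=w\delta$ is an involution of $\ft^\sigma$. Let $\fa$ be its fixed space. A section $f$ over $w$ is \emph{adapted} if $\fa$ is a Cartan subalgebra of $\fg^f$.

\begin{lem}\label{lem:normal}
Every section is conjugate to an adapted one. If two adapted sections are conjugate, then they are conjugate by an element of $N_G(T)$ with image in $W^\sigma$.
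\end{lem}
\begin{proof}
Let $K=(G^{f(y)})^\circ$, and let $S_1$ be a maximal torus of $G^f$. By (A1), $S=C_K(S_1)$ is a maximal torus of $K$, and $C_G(S)$ is a maximal torus of $G$. It is normalized by $f(\Gamma)$, and $f(y)$ preserves any chamber containing a regular vector of $\operatorname{Lie}S$. Conjugating this torus and chamber to the standard ones makes $f$ adapted.

Conversely, let $f$ be adapted. By (A1), $T$ is recovered from $f$ and $S_1=\exp\fa$ by the same construction. Since the maximal tori of $G^f$ are conjugate, an element conjugating two adapted sections can be chosen to normalize $T$. Its image in $W$ commutes with $y$.
\end{proof}

Now fix an orbit of admissible elements. By (A2) it contains a $w$ for which $\fa$ has a dominant vector $v$ on which only the roots vanishing on all of $\fa$ vanish. An invariant inner product identifies the chambers of $G$ and $\tilde G$, so the same $w$ serves for both groups. Let $J$ be the set of simple roots vanishing on $\fa$. It is $\sigma$-stable.

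Since $w\delta v=v$ and $\delta v$ is dominant, we have $\delta v=v$ and $w\in W_J$. In particular $J$ is $\delta$-stable. The vector $\rho_J^\vee\in\ft^\sigma$ is orthogonal to $\fa$, so $\tau\rho_J^\vee=-\rho_J^\vee$. Therefore $w=w_J$.

For a set $I$ of simple roots write $2\rho_I^\vee=\sum_{\alpha\in I}k_\alpha\alpha^\vee$. Let $\varphi_I:SU(2)\to L_I$ be the principal homomorphism with raising and lowering operators $\sum_{\alpha\in I}\sqrt{k_\alpha}X_{\pm\alpha}$. Then $\varphi_I(\qj)$ represents $w_I$, and it sends $X_\alpha$ to $-X_{w_I\alpha}$ for $\alpha\in I$. Since $\varphi_J$ is fixed by $\Gamma$,
\[
f_0(\gamma)=\varphi_J(\jmath(\gamma))\,\gamma
\]
is a section over $w$. The $T$-conjugacy classes of sections $f=cf_0$ over $w$ thus form the finite Abelian group
\[
A=H^1(\Gamma;T),
\]
where $y$ acts by $\sigma$ and $x$ acts by $\tau$. By (A1), $f$ is adapted if and only if the centralizer of $\fa$ in $\fg^{f(y)}$ is $\ft^\sigma$. Equivalently,
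\[
\Delta(c):=\det(1-f(y)\mid\fn_J)\ne0 .
\]

The stabilizer of $w$ in $W^\sigma$ preserves $\fa$ and $\Phi_J$. It contains $W_J^\sigma$, which fixes $\fa$ and hence commutes with $\tau$ on $\ft^\sigma$. So the stabilizer is $W_J^\sigma\rtimes W'$, where $W'$ is the subgroup preserving $J$. By Lemma~\ref{lem:normal}, the contribution of our orbit to $N(\Gamma,G)$ is
\begin{equation}\label{eq:orbits}
\#\big(\{c\in A\mid\Delta(c)\ne0\}/(W_J^\sigma\rtimes W')\big).
\end{equation}

We denote the action by conjugation on $A$ by $v\cdot c$, and the linear action by $v(c)$. Let $U(1)_-$ be the circle on which $y$ acts trivially and $x$ acts by inversion. Evaluation at $y$ identifies $H^1(\Gamma;U(1)_-)$ with the group of $n$-th roots of unity. Let $g$ be the generator with $g(y)=\xi^{-2}$ and $g(x)=1$.

\begin{lem}\label{lem:action}
The group $W'$ acts linearly on $A$ and preserves $\Delta$. For a $\sigma$-orbit $I\subset J$, we have $w_I\cdot c=w_I(c)\,\kappa_I$, where $\kappa_I=2\rho_I^\vee\circ g$.
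\end{lem}
\begin{proof}
An element $v\in W'$ commutes with $w_J$, and therefore with $\delta$ as well as $\sigma$. By (A3), $n(v)$ commutes with $\Gamma$ and with $\varphi_J$, hence with $f_0$. It also preserves $\fn_J$.

For $\alpha\in I$, the simple roots $\alpha$ and $-\tau\alpha$ have the same restriction to $\ft^\sigma$. So $-\tau$ permutes $I$. Now $f_0(y)$ sends $X_\alpha$ to $\xi^2X_{\sigma\alpha}$, and $f_0(x)$ sends it to $-X_{\tau\alpha}$. It follows that
\[
f_0(\gamma)\varphi_I(u)f_0(\gamma)^{-1}=\varphi_I\big(\jmath(\gamma)u\jmath(\gamma)^{-1}\big).
\]
Conjugation by $\varphi_I(\qj)$ therefore multiplies $f_0(\gamma)$ on the left by $\varphi_I(\qj\,\jmath(\gamma)\,\qj^{-1}\jmath(\gamma)^{-1})$. This element is $2\rho_I^\vee(\xi^{-2})$ for $\gamma=y$, and $1$ for $\gamma=x$.
\end{proof}

\subsection{The proof of the equality}
For a $\sigma$-orbit $I\subset J$ and $f=cf_0$, put
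\[
D_I(c)=\det(-f(y)\mid\fn_I)=D_I(1)\cdot2\rho_I(c(y)).
\]
The reflection $w_I$ exchanges $\fn_I$ with its dual $\fn_I^-$, and preserves the other positive root spaces of $L_J$. Hence
\begin{equation}\label{eq:Delta}
\Delta(w_I\cdot c)=D_I(c)^{-1}\Delta(c),\qquad D_I(w_I\cdot c)=D_I(c)^{-1}.
\end{equation}
Let $E$ be the space of functions $\phi:A\to\bC$ such that $\phi(c)=D_I(c)\,\phi(w_I\cdot c)$ for all $I$ and $c$.

\begin{lem}\label{lem:denominator}
The number \eqref{eq:orbits} equals $\dim E^{W'}$.
\end{lem}
\begin{proof}
By \eqref{eq:Delta}, multiplication by $\Delta$ identifies the $W_J^\sigma$-invariant functions on $\{\Delta\ne0\}$ with the elements of $E$ supported there. It commutes with $W'$. So it suffices to show that every $\phi\in E$ vanishes at every $c$ with $\Delta(c)=0$.

The function $|\phi|$ is $W_J^\sigma$-invariant. By (A2) for $\Phi_J$, we may thus assume that $f(y)$ fixes a nonzero vector of some $\fn_I$. The derived group $R$ of $(L_I^{f(y)})^\circ$ then has rank one, with Cartan subalgebra spanned by $\rho_I^\vee$. In particular the fixed space of $f(y)$ in $\fn_I$ is a line.

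The element $f(x)$ normalizes $R$ and inverts its maximal torus. All automorphisms of $R$ are inner, so $f(x)$ acts as conjugation by some $u\in R$. This $u$ commutes with $f(x)$ and $f(y)$. It normalizes $\ft^\sigma$, hence $T$, and it represents $w_I$. Therefore $w_I\cdot c=c$.

For $t$ in the maximal torus of $R$, put $d(t)=\det(1-tf(y)\mid\fn_I)$. Conjugating by $u$ gives
\[
d(t^{-1})=\det(-tf(y)\mid\fn_I)^{-1}d(t).
\]
Since $d$ has a simple zero at $t=1$, letting $t\to1$ gives $D_I(c)=-1$. Thus $\phi(c)=-\phi(c)$, and $\phi(c)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dihedral}]
We mark the objects attached to $\tilde G$ and the same $w$ with a tilde. The cup product \eqref{eq:cup} gives a perfect pairing $(c,\tilde c)$ between $A$ and $\tilde A$, invariant under the linear action of $W_J^\sigma\rtimes W'$. Choose the embedding $H^4(\Gamma;\bZ)\subset U(1)$ so that the pairing for $U(1)_-$ has $(g,g)=\xi^2$. By naturality of the cup product,
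\[
(c,\tilde\kappa_I)=2\rho_I(c(y))^{-1},\qquad(\kappa_I,\tilde c)=2\rho_I^\vee(\tilde c(y))^{-1}.
\]
We also have $D_I(1)=\tilde D_I(1)$. Indeed, $f_0(y)$ acts on $\fn_I$ as $2\rho_I^\vee(\xi)\sigma$, and $\Phi_I$ is simply laced, so that $(\Phi_I,\sigma)$ is isomorphic to its dual.

Put $\hat\phi(\tilde c)=\sum_c(c,\tilde c)\phi(c)$, and let $\phi'(c)=D_I(c)\phi(w_I\cdot c)$. Substituting $w_I\cdot c$ for $c$, and using Lemma~\ref{lem:action} and \eqref{eq:Delta}, we get
\begin{align*}
\widehat{\phi'}(\tilde c)&=\sum_c(w_I(c)\kappa_I,\tilde c)\,D_I(c)^{-1}\phi(c)\\
&=D_I(1)^{-1}(\kappa_I,\tilde c)\sum_c(c,w_I(\tilde c)\tilde\kappa_I)\,\phi(c)
=\tilde D_I(\tilde c)^{-1}\,\hat\phi(w_I\cdot\tilde c).
\end{align*}
Since $|\tilde D_I|=1$, the complex conjugate of the Fourier transform is an antilinear isomorphism $E\to\tilde E$. It commutes with $W'$. By Lemma~\ref{lem:denominator}, the numbers \eqref{eq:orbits} agree for $G$ and $\tilde G$. Summing over the orbits of admissible elements proves the theorem.
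\end{proof}

\section{The case $\Gamma=Q(8a,b,c)\times\bZ_d$, arbitrary $(G,\tilde G)$}\label{sec:Q}

\begin{thm}\label{thm:Q}
Let $a,b,c,d$ be odd and pairwise coprime, and let $\Gamma=Q(8a,b,c)\times\bZ_d$. Then $N(\Gamma,G)=N(\Gamma,\tilde G)$ for every connected compact $G$.
\end{thm}

We will restrict a homomorphism to a cyclic normal subgroup and apply Theorem~\ref{thm:dihedral} to the centralizer. This requires two lemmas.

\subsection{Generalities}

\begin{lem}\label{lem:isogeny}
Let a finite group $\Gamma$ act on $G$, and let $B$ be a stable finite central subgroup with $H^1(\Gamma;B)=H^2(\Gamma;B)=0$. Then $N(\Gamma,G)=N(\Gamma,G/B)$.
\end{lem}
\begin{proof}
The obstruction to lifting a section from $G/B$ to $G$ lies in $H^2(\Gamma;B)$. The classes of its lifts form one orbit of $H^1(\Gamma;B)$.
\end{proof}

The second lemma is a version of the construction of embeddings of $L$-groups from $\chi$-data by Langlands and Shelstad \cite{LS}.

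\begin{lem}\label{lem:split}
Let $J$ be a set of simple roots. Let $\gamma\mapsto w_\gamma$ be a homomorphism $Q_8\to W$ which is trivial on the center and satisfies $w_\gamma J=J$. Then there are elements $t_\gamma$ of the connected center $S$ of $L_J$ such that $\gamma\mapsto t_\gamma n(w_\gamma)$ is a homomorphism.
\end{lem}
\begin{proof}
By \cite[Lemma 2.1.A]{LS}, $n(w)n(w')n(ww')^{-1}$ is the product of the $\alpha^\vee(-1)$ over the roots with
\begin{equation}\label{eq:tits}
\alpha>0,\qquad w^{-1}\alpha<0,\qquad(ww')^{-1}\alpha>0 .
\end{equation}
Suppose that $w$ and $w'$ preserve $J$. Then no root of $\Phi_J$ satisfies \eqref{eq:tits}. For the other roots, the condition depends only on the restriction $\beta$ of $\alpha$ to $S$. Let $\beta_1,\dots,\beta_k$ be the distinct nonzero restrictions of positive roots, and let $\beta^\vee$ be the sum of the coroots of the roots restricting to $\beta$. This sum is $W_J$-invariant, so it is a cocharacter of $S$. We obtain a homomorphism $\pi=\prod_i\beta_i^\vee:U(1)^k\to S$. It is equivariant when $w$ acts on $U(1)^k$ through its signed permutation of the $\beta_i$.

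Consider the group of monomial quaternionic $k\times k$ matrices with nonzero entries in $U(1)\cup U(1)\qj$. It is an extension of the group of signed permutations by $U(1)^k$. Lift $w$ to the matrix $\nu(w)$ whose nonzero entry in row $i$ is $1$ if $w^{-1}\beta_i>0$, and $\qj$ otherwise. Since $\qj^2=-1$, the diagonal matrix $\nu(w)\nu(w')\nu(ww')^{-1}$ has entry $-1$ at the $\beta_i$ satisfying \eqref{eq:tits}, and $1$ elsewhere. Its image under $\pi$ is thus $n(w)n(w')n(ww')^{-1}$. It therefore suffices to lift the signed permutation action of $Q_8$ to a homomorphism $\gamma\mapsto u_\gamma\nu(w_\gamma)$ with $u_\gamma\in U(1)^k$, and to put $t_\gamma=\pi(u_\gamma)$.

Each orbit of the pairs $\{\pm\beta_i\}$ is induced from a sign character $\varepsilon$ of a subgroup $Q'\subset Q_8$, and $\varepsilon$ is trivial on the center of $Q_8$. If $\varepsilon$ is nontrivial, then $Q'$ is $\bZ_4$ or $Q_8$. In every case there is a homomorphism $Q'\to U(1)\cup U(1)\qj$ which takes values in $U(1)\qj$ exactly where $\varepsilon=-1$. The induced quaternionic representation gives the required lift on this orbit.
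\end{proof}

\subsection{The proof of the equality}
\begin{proof}[Proof of Theorem~\ref{thm:Q}]
Permuting $a,b,c$ does not change the group, so we may assume that $m=bc$ is prime to $3$. Then
\[
\Gamma=\bZ_m\rtimes\Gamma_0,\qquad\Gamma_0=\hat\cD_{2a}\times\bZ_d,
\]
and $m$ is prime to $6|\Gamma_0|$. An element $\gamma\in\Gamma_0$ acts on $\bZ_m$ as multiplication by a unit $k(\gamma)$. The homomorphism $k$ factors through the quotient $Q_8$ of $\Gamma_0$, and is trivial on the center of $Q_8$.

A factor of type $E_8$ splits off from $G$ and is self-dual, so we assume that there is none. The bad primes of $\Phi$ and $\Phi^\vee$ are then among $2$ and $3$.

Let $G_{sc}$ be the simply connected cover of the derived group of $G$. Factor the covering $G_{sc}\times Z(G)^\circ\to G$ through a group $G_1$, so that the first map has degree prime to $m$ and the degree of $G_1\to G$ divides a power of $m$. Define $G_2\to\tilde G$ in the same way. We have $H_1(\Gamma)=\bZ_2\times\bZ_2\times\bZ_d$, and $H_2(\Gamma)=0$ because the Sylow subgroups are cyclic or quaternion. By Lemma~\ref{lem:isogeny}, it suffices to prove that $N(\Gamma,G_1)=N(\Gamma,G_2)$.

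The groups of $m$-torsion points of the maximal tori of $G_1$ and $G_2$ are
\[
(\bZ\Phi^\vee\oplus\bZ^l)\otimes\bZ_m\qquad\text{and}\qquad(\bZ\Phi\oplus\bZ^l)\otimes\bZ_m,
\]
where $l=\dim Z(G)$. An invariant form sends each coroot to $1$, $2$ or $3$ times the corresponding root. It therefore identifies these two groups, compatibly with $W$ and with the subsystems $\Phi_s=\{\alpha\mid\alpha(s)=1\}$.

Let $s$ be such an $m$-torsion point. Its stabilizer in $W$ is the Weyl group of $\Phi_s$, as this holds in $G_{sc}\times Z(G)^\circ$. So its centralizer in $G_1$ is connected. The torsion of $\bZ\Phi/\bZ\Phi_s$ involves only bad primes \cite[Ch.~I, Sec.~4]{SS}. Hence $\Phi_s$ contains every root in its rational span. After conjugating $s$, we have $\Phi_s=\Phi_J$ for a set $J$ of simple roots, and the centralizer is the Levi subgroup $L_J(G_1)$.

Consider the homomorphisms $\Gamma\to G_1$ which send $1\in\bZ_m$ to a conjugate of $s$. Their conjugacy classes correspond to the $L_J(G_1)$-classes of sections of
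\[
E_s=\{(g,\gamma)\in G_1\times\Gamma_0\mid gsg^{-1}=s^{k(\gamma)}\}\to\Gamma_0 .
\]
There are none unless $s^{k(\gamma)}\in Ws$ for all $\gamma$. If this condition holds, there is a unique $w_\gamma\in W$ with $w_\gamma s=s^{k(\gamma)}$ and $w_\gamma J=J$. By uniqueness, $\gamma\mapsto w_\gamma$ is a homomorphism which factors through $k$. Lemma~\ref{lem:split} and (A3) show that $E_s\simeq L_J(G_1)\rtimes\Gamma_0$, where $\Gamma_0$ preserves the pinning and acts on the root datum through the $w_\gamma$.

The number of classes is therefore $N(\Gamma_0,L_J(G_1))$ for this action. It equals $N(\Gamma_0,L_J(G))$ by Lemma~\ref{lem:isogeny}, since the kernel of $G_1\to G$ has order prime to $|\Gamma_0|$. For $G_2$ and the corresponding $s$ we get the same $J$ and the same $w_\gamma$, and the number of classes is $N(\Gamma_0,L_J(\tilde G))$. These two Levi subgroups are dual, with dual actions of $\Gamma_0$. The two numbers are equal by Theorem~\ref{thm:dihedral}, and it remains only to sum over the $W$-orbits of $s$.
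\end{proof}

\section{The case of the remaining groups, $(G,\tilde G)=(SU(2),SO(3))$}\label{sec:fail}

\subsection{The groups of period dividing four}
We use the classification of these groups, which follows from the work of Zassenhaus and Suzuki; see \cite{Mil} and the account in \cite{Nic}. A finite group of period dividing four is the product of a cyclic group $\bZ_d$ and a group of coprime order from the following list.
\begin{enumerate}
\item[(i)] A group acting freely and orthogonally on $S^3$. The product with $\bZ_d$ then also acts in this way.
\item[(ii)] A group $Q(8a,b,c)$ with $a,b,c$ odd and pairwise coprime.
\item[(iii)] A dihedral group $\bZ_m\rtimes\bZ_2$ with $m\ge3$ odd.
\item[(iv)] A group $Q(8n,b,c)=(\bZ_b\times\bZ_c)\rtimes\hat\cD_{2n}$, with $n$ even, $bc>1$, and $8n,b,c$ pairwise coprime. Here $\hat\cD_{2n}$ acts on the two factors through its two sign characters with kernel isomorphic to $\hat\cD_n$.
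\item[(v)] A group $P''_{48m}$ with $m\ge3$ odd. This is the extension of the binary octahedral group $\hat\cO$ by $\bZ_m$ with cyclic Sylow $3$-subgroups in which $\hat\cO$ acts on $\bZ_m$ through its sign character.
\end{enumerate}

\subsection{The proof of the classification}

\begin{prop}\label{prop:fail}
In the cases (iii), (iv) and (v), we have $N(\Gamma,SU(2))<N(\Gamma,SO(3))$.
\end{prop}
\begin{proof}
Let $K$ be the normal subgroup $\bZ_m$, $\bZ_b\times\bZ_c$ or $\bZ_m$, respectively. Then $\Gamma/K$ is $\bZ_2\times\bZ_d$, $\hat\cD_{2n}\times\bZ_d$ or $\hat\cO\times\bZ_d$, which is a three-manifold group.

We claim that every $f:\Gamma\to SU(2)$ is trivial on $K$. If not, there is $k\in K$ of odd prime power order with $f(k)\ne1$, so that the centralizer of $f(k)$ is a circle. A Sylow $2$-subgroup $P$ acts on $\langle k\rangle$ through a nontrivial sign character $\varepsilon$. In case (iii), $P$ has order two. In the other cases $P$ is generalized quaternion and $\ker\varepsilon$ is non-Abelian. Since $f(\ker\varepsilon)$ lies in the circle, $f$ kills the central involution of $P$, and $f|_P$ factors through a dihedral group.

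In all cases, $f(P)$ is thus generated by elements of order at most two. These are central in $SU(2)$ and cannot invert $f(k)$. This contradiction proves the claim.

On the other hand, $\Gamma$ has a dihedral quotient in which $K$ has nontrivial image. This is clear in (iii) and (iv). In (v), the quotient of $P''_{48m}$ by its normal subgroup $Q_8$ is dihedral of order $6m$. So some homomorphism $\Gamma\to SO(3)$ is nontrivial on $K$. By Theorem~\ref{thm:refined} for $\Gamma/K$,
\[
N(\Gamma,SU(2))=N(\Gamma/K,SU(2))=N(\Gamma/K,SO(3))<N(\Gamma,SO(3)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition (3) implies (1) by Theorems~\ref{thm:refined} and~\ref{thm:Q}. Condition (2) is a special case of (1). By the list above and Proposition~\ref{prop:fail}, (2) implies (3).
\end{proof}

\begin{rem}
The families (iii)--(v) are also those addressed by the obstructions of Milnor \cite{Mil} and Lee \cite{Lee} to free actions on homology three-spheres.
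\end{rem}

\begin{rem}
The duality for trivial actions alone does not force the period to divide four. The group $\Gamma=SL_2(\bF_7)$ contains the non-Abelian group of order $21$, whose period is six. It is perfect with trivial Schur multiplier. By Lemma~\ref{lem:isogeny}, $N(\Gamma,G)$ depends only on $\fg$, so only the pairs $(Sp(n),SO(2n+1))$ need to be compared.

The strictly real irreducible representations of $\Gamma$ have dimensions $1,6,7,8$, the pseudoreal ones have dimensions $6,6,8$, and there are complex pairs of dimensions $3$ and $4$. Counting as in \cite[Sec.~4]{KT}, both $\sum_nN(\Gamma,Sp(n))t^{2n}$ and $\sum_nN(\Gamma,SO(2n+1))t^{2n}$ are equal to
\[
\frac1{(1-t^2)(1-t^6)^3(1-t^8)^2(1-t^{12})(1-t^{14})(1-t^{16})}.
\]
So $\Gamma$ satisfies condition (1) of Theorem~\ref{thm:main}. By Proposition~\ref{prop:tori}, the duality fails for some torus with $\Gamma$-action.
\end{rem}

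\end{document}
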